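\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Representation growth in bad characteristic]{Representation growth of linear groups over power series rings in bad characteristic}
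\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=\F_q[[t_1,\dots,t_d]]$ with $d\geq2$, let $n\geq3$, and let $Q$ be the largest power of the characteristic $p$ which divides $n$. We prove that the representation zeta function of $\SL_n(R)$ has abscissa of convergence
\[
\frac{2^d(n^2-1)}{n^2-2+Q^{-d}}-2 .
\]

H\"as\"a and Stasinski left open whether, over a discrete valuation ring whose characteristic divides $n$, the twist zeta function of $\GL_n$ has the same abscissa as the zeta function of $\SL_n$. We settle the corresponding question in every dimension $d\geq2$: over $R$ the two abscissae agree if and only if $p\nmid n$. We also show that they can differ over regular local rings of characteristic zero. The proofs do not use the orbit method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a profinite group, and let $\Irr(G)$ be the set of its continuous irreducible complex representations, up to isomorphism. The \emph{representation zeta function} of $G$ is
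\[
\zeta_G(s)=\sum_{\rho\in\Irr(G)}(\dim\rho)^{-s}.
\]
Its abscissa of convergence $\alpha(G)$ is the degree of polynomial growth of the number of representations of dimension at most $X$. Two representations belong to the same \emph{twist isoclass} if one is the tensor product of the other with a one-dimensional representation. Summing over twist isoclasses instead gives the \emph{twist zeta function}, whose abscissa we denote by $\tilde\alpha(G)$.

Most of the work on these invariants concerns groups over a compact discrete valuation ring $\cO$. The number $\alpha(\SL_n(\cO))$ is finite \cite{LM,Ja,GR}, and it is at least $1/15$ by a theorem of Larsen and Lubotzky \cite{LL}. In characteristic zero, Aizenbud and Avni \cite{AA} bounded it independently of $n$, and Budur \cite{Bu} lowered their bound to $2$. Exact values are rare. One has $\alpha(\SL_2(\cO))=1$ for every $\cO$ (see \cite{Ja,HS,MS}), and Avni, Klopsch, Onn and Voll \cite{AKOV} proved that $\alpha(\SL_3(\cO))=2/3$ in characteristic zero and large residue characteristic. Most of the quantitative results rest on the Kirillov orbit method, and little is known when the characteristic of the ring divides $n$.

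H\"as\"a and Stasinski proposed to approach $\SL_n$ through the twist isoclasses of $\GL_n$. They proved \cite[Proposition~3.4]{HS} that
\begin{equation}\label{eq:HS}
\tilde\alpha(\GL_n(\cO))=\alpha(\SL_n(\cO))
\end{equation}
whenever the characteristic of $\cO$ does not divide $n$, and left the remaining case open. For $n=2$ the equality holds in characteristic two as well, by their computation of the left hand side and the computation of the right hand side by M and Singla \cite{MS}.

In this paper we study both sides of \eqref{eq:HS} over regular local rings of Krull dimension $d\geq2$, when the residue characteristic $p$ divides $n$. Groups over such rings are among the $\Lambda$-analytic groups whose subgroup growth was investigated by Lubotzky and Shalev \cite{LS}. Throughout, $n\geq3$, $Q$ is the largest power of $p$ dividing $n$, and
\[
N=n^2-1,\qquad \gamma=1-Q^{-d}.
\]

\subsection*{The abscissa of $\SL_n$}
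Let $R=\F_q[[t_1,\dots,t_d]]$. Our main result, Theorem~\ref{thm:SL}, is that
\[
\alpha(\SL_n(R))=\frac{2^dN}{N-\gamma}-2=2^d-2+\frac{2^d\gamma}{N-\gamma}.
\]
There is no restriction on $p$ or $q$. If $p\nmid n$, then $\gamma=0$ and the last term disappears. If $p\mid n$, the abscissa jumps, by an amount which depends on the exact power of $p$ in $n$. The jump comes from the Frobenius map, which makes the centres of the finite quotients of $\SL_n(R)$ large.

\subsection*{Twist representation growth of $\GL_n$}
For the same ring, Theorem~\ref{thm:twist} gives
\[
2^d-2+\frac{\gamma}{N}\ \leq\ \tilde\alpha(\GL_n(R))\ \leq\ 2^d-2+\frac{2\gamma}{N}.
\]
Thus the analogue of \eqref{eq:HS} holds over $R$ if and only if $p\nmid n$. For example, $\SL_3(\F_3[[x,y]])$ has abscissa $5/2$, while the twist abscissa of $\GL_3(\F_3[[x,y]])$ lies in $[19/9,\,20/9]$. In Theorem~\ref{thm:zero} we show that, in contrast to dimension one, equality can also fail in characteristic zero. It fails over $\cO[[t_2,\dots,t_d]]$ whenever $p\mid n$ and the $p$-adic ring $\cO$ is sufficiently ramified.

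\begin{rem*}
Our results need $d\geq2$. They do not decide \eqref{eq:HS} for $\cO=\F_q[[t]]$ with $p\mid n$, and they do not determine $\alpha(\SL_n(\cO))$.
\end{rem*}

\subsection*{The method}
The lower bounds come from abelian subgroups. For the upper bounds we construct a random irreducible representation of a finite quotient by climbing a central series and extending a linear character at each step (Section~\ref{sec:clifford}). This is a randomised form of the classical proof that nilpotent groups are monomial, and the subgroups which appear are analogues of Vergne's polarisations of solvable Lie algebras \cite{Ve}. The logarithm of the dimension is a sum of contributions from pairs of layers of the series.

In Section~\ref{sec:count} we show that the representation can have small dimension only if most coordinates of the character take prescribed values, and we count the remaining coordinates. The main difficulty when $p\mid n$ is that the layers are not all alike. One direction in $\pgl_n$ is available only in layers whose index is divisible by $Q$, and a sharp bound has to exploit these sparse layers fully. The weights which achieve this are supplied by Lemma~\ref{lem:weights}, which is proved in Section~\ref{sec:weights} by means of a random walk.

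\subsection*{Notation}
We write $\N_0=\{0,1,2,\dots\}$. The ring $R$ is always a complete regular local ring of dimension $d\geq2$, with maximal ideal $\fm=(t_1,\dots,t_d)$ and residue field $\F_q$, $q=p^f$. For a finite $p$-group $X$ we put $\ell(X)=\log_p|X|$. We write $\fsl_n$ for the traceless matrices in $\M_n(\F_q)$, and $\pgl_n$ for $\M_n(\F_q)$ modulo scalars, so that the bracket is a map $\pgl_n\times\pgl_n\to\fsl_n$. The symbol $\mathbf 1[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise.

\section{Clifford theory along a central series}\label{sec:clifford}

In this section $G$ is any finite $p$-group, equipped with two chains of normal subgroups
\[
G=G_1\supseteq\dots\supseteq G_{k+1}=1,\qquad D_1\supseteq\dots\supseteq D_{k+1}=1,
\]
such that $D_i\subseteq G_i$ and $[G,G_i]\subseteq D_{i+1}$. Put $V_i=G_i/G_{i+1}$. For a subgroup $T$ of $G$ we write $T_i=T\cap G_i$.

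\subsection{A random representation}
For $\nu=k+1,k,\dots,1$ we construct a subgroup $T^\nu$ and a $T^\nu$-invariant linear character $\chi^\nu$ of $T^\nu_\nu$. We call this pair \emph{stage} $\nu$. We start with $T^{k+1}=G$ and the trivial character. At stage $\nu$, whenever $[G_i,G_j]\subseteq G_\nu$, there is a pairing
\[
\langle a,b\rangle=\chi^\nu([a,b]),\qquad a\in T^\nu_i,\ b\in T^\nu_j.
\]
It is multiplicative in each variable, because $\chi^\nu$ is invariant.

Suppose that stage $\nu+1$ is given, and let $T=T^{\nu+1}$. The pairing is defined on $T\times T_\nu$ and is trivial on $T\times T_{\nu+1}$. Choose a maximal subgroup $H$ among the subgroups of $T_\nu$ with $\langle H,H\rangle=1$. The choice is made by a fixed rule which depends only on $T_\nu$ and the pairing on it. Then $H$ contains $T_{\nu+1}$ and is normal in $T$. Since $\chi^{\nu+1}$ is trivial on $[H,H]$, it extends to a linear character of $H$. Let $\chi^\nu$ be an extension chosen uniformly at random. Its stabiliser is
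\[
T^\nu=\{a\in T\mid\langle a,H\rangle=1\},
\]
and $T^\nu_\nu=H$ by maximality. This defines stage $\nu$. Finally, put $\rho=\Ind_{T^1}^G\chi^1$.

\begin{lem}\label{lem:plancherel}
The representation $\rho$ is irreducible and has the Plancherel distribution, that is, $\Pr(\rho\cong\tau)=(\dim\tau)^2/|G|$ for all $\tau\in\Irr(G)$.
\end{lem}

\begin{proof}
By the Clifford correspondence \cite[Theorem~6.11]{Is}, an irreducible representation of $T^\nu$ above $\chi^\nu$ induces to an irreducible representation of $T^{\nu+1}$, which lies above $\chi^{\nu+1}$. Hence $\rho$ is irreducible.

The representation of $H$ induced from $\chi^{\nu+1}$ is the sum of all the extensions of $\chi^{\nu+1}$. So the expected value of the character of $\Ind_{T^\nu_\nu}^G\chi^\nu$, divided by its degree, does not depend on $\nu$. For $\nu=k+1$ this is the regular character divided by $|G|$. Comparing with $\nu=1$ gives the distribution of $\rho$.
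\end{proof}

Let $\cF_\nu$ denote the data consisting of $T^{k+1},\dots,T^\nu$ and the restriction of $\chi^\nu$ to $T^\nu\cap D_{\nu+1}$. For $\nu\leq k$, let $\psi^\nu$ be the restriction of $\chi^\nu$ to $T^\nu\cap D_\nu$. (We take $D_{k+2}$ and $\psi^{k+1}$ to be trivial.) The pairing on $T^{\nu+1}\times T^{\nu+1}_\nu$ involves only $\psi^{\nu+1}$, and $T^\nu\cap D_{\nu+1}=T^{\nu+1}\cap D_{\nu+1}$. Therefore $\cF_\nu$ carries the same information as the pair $(\cF_{\nu+1},\psi^{\nu+1})$.

\begin{lem}\label{lem:uniform}
The conditional distribution of $\psi^\nu$ given $\cF_\nu$ is invariant under multiplication by any character of $D_\nu/D_{\nu+1}$.
\end{lem}

\begin{proof}
We claim that, given $\cF_\nu$, the character $\chi^\nu$ is uniformly distributed among the linear characters of $H=T^\nu_\nu$ with the prescribed restriction to $H\cap D_{\nu+1}$. Assume this for $\nu+1$, and condition further on $\psi^{\nu+1}$. Then $H$ is determined, and $\chi^{\nu+1}$ is uniform among the extensions of $\psi^{\nu+1}$ to $T^{\nu+1}_{\nu+1}$. All of these are trivial on $[H,H]\subseteq H\cap D_{\nu+1}$, so they have the same number of extensions to $H$. This proves the claim.

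The group $H/(H\cap D_{\nu+1})$ is abelian, so every character of its subgroup $(H\cap D_\nu)/(H\cap D_{\nu+1})$ extends to it. The lemma follows.
\end{proof}

\subsection{A formula for the dimension}
Let $1\leq i\leq k$ and $1\leq j\leq k+1$. Call stage $\nu$ \emph{admissible} for $(i,j)$ if $i<\nu$, $j\leq\nu$ and $[G_i,G_j]\subseteq G_\nu$. The admissible stages form an interval with least element $\max(i+1,j)$. For such a stage, define
\[
L(i,j)=\text{the image in $V_i$ of }\{a\in T^\nu_i\mid\langle a,T^\nu_j\rangle=1\}.
\]

\begin{lem}\label{lem:stage}
The group $L(i,j)$ does not depend on the admissible stage.
\end{lem}

\begin{proof}
Suppose that $\nu+1$ and $\nu$ are both admissible, and let $J$ and $J'$ be the respective subgroups whose images are taken. Write $T=T^{\nu+1}$ and $H=T^\nu_\nu$. As $H\subseteq T_j$, we have $J\subseteq T^\nu$, and so $J\subseteq J'$.

Let $a\in J'$. Then $\langle a,\cdot\rangle$ is a character of $T_j/T^\nu_j$. By the definition of $T^\nu$, the pairing between $H$ and $T_j/T^\nu_j$ has trivial right kernel, so this character equals $\langle h,\cdot\rangle$ for some $h\in H$. Thus $ah^{-1}\in J$. Since $H\subseteq G_{i+1}$, the images of $J$ and $J'$ in $V_i$ coincide.
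\end{proof}

We have $L(i,j)\subseteq L(i,j+1)$ and $L(i,k+1)=V_i$. For $1\leq i,j\leq k$ put
\[
m(i,j)=\ell\bigl(L(i,j+1)/L(i,j)\bigr),
\]
so that
\begin{equation}\label{eq:codim}
\ell\bigl(V_i/L(i,j)\bigr)=\sum_{j'\geq j}m(i,j').
\end{equation}

\begin{lem}\label{lem:m}
\begin{enumerate}
\item[(a)] $m(i,j)=m(j,i)$.
\item[(b)] $\sum_{i,j}m(i,j)=2\log_p\dim\rho$.
\item[(c)] Suppose that $\nu>\max(i,j)$ and $[G_i,G_j]\subseteq G_\nu$. Then the pairing at stage $\nu$ induces a pairing on $L(i,j+1)\times L(j,i+1)$ whose left kernel contains $L(i,j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Work at stage $\max(i,j)+1$, with group $T$. Let $p^{r(i,j)}$ be the index in $T_i$ of the left kernel of the pairing on $T_i\times T_j$. Then $r$ is symmetric, and $\ell(L(i,j))=\ell(T_i/T_{i+1})-r(i,j)+r(i+1,j)$. Hence
\[
m(i,j)=r(i,j)-r(i+1,j)-r(i,j+1)+r(i+1,j+1),
\]
which is symmetric.

(b) At stage $i+1$ the pairing is an alternating form on $T^{i+1}_i/T^{i+1}_{i+1}=L(i,i+1)$ with radical $L(i,i)$. The image of $T^1_i=T^i_i$ is a maximal isotropic subgroup, so it has index $p^{m(i,i)/2}$ in $L(i,i+1)$. By \eqref{eq:codim},
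\[
\log_p[G:T^1]=\sum_i\Bigl(\tfrac12m(i,i)+\sum_{j>i}m(i,j)\Bigr).
\]
Now apply (a).

(c) Pair the elements $a\in T^\nu_i$ satisfying $\langle a,T^\nu_{j+1}\rangle=1$ with the elements $b\in T^\nu_j$ satisfying $\langle T^\nu_{i+1},b\rangle=1$. The value is $1$ if $a\in G_{i+1}$ or $b\in G_{j+1}$, so it depends only on the images of $a$ and $b$. The assertion about the kernel is immediate.
\end{proof}

\section{Counting the representations of $\SL_n(R)$ and $\GL_n(R)$}\label{sec:count}

Fix an integer $M\geq2$ and let $A=R/(t_1^M,\dots,t_d^M)$. Let $K$ be the kernel of $\GL_n(A)\to\GL_n(\F_q)$, and let $Z$ be the group of scalar matrices in $K$. We treat two cases at once, each consisting of a $p$-group $G$ and a positive integer $P$:
\begin{itemize}
\item[(GL)] $R$ is arbitrary, $G=K$ and $P=1$;
\item[(SL)] $R=\F_q[[t_1,\dots,t_d]]$, $G=K\cap\SL_n(A)$ and $P=Q$.
\end{itemize}
Put
\[
\sigma_0=\frac{2^dN}{N-1+P^{-d}}.
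\]
Our aim is to bound the Plancherel average of $(\dim\rho)^{-\sigma}$ for $\sigma>\sigma_0$. The constants $C_1,C_2,\dots$ below depend only on $n$, $d$ and $P$.

\subsection{The filtrations}
Order $\N_0^d$ lexicographically, with the first coordinate most significant. Let $B=\{0,\dots,M-1\}^d\setminus\{0\}$. For $\lambda\in\N_0^d$, let $A_\lambda$ and $A_{\lambda^+}$ be the ideals generated by the monomials $t^\kappa$ with $\kappa\geq\lambda$ and $\kappa>\lambda$, respectively. Then $A_\lambda A_\kappa\subseteq A_{\lambda+\kappa}$ and $A_\lambda A_{\kappa^+}\subseteq A_{(\lambda+\kappa)^+}$. Since $A$ has length $M^d$, the quotient $A_\lambda/A_{\lambda^+}$ is an $\F_q$-line with basis $t^\lambda$ for each $\lambda\in B$.

For $\lambda\in B$ put
\[
K_\lambda=1+\M_n(A_\lambda),\qquad G_\lambda=G\cap ZK_\lambda,\qquad D_\lambda=K_\lambda\cap\SL_n(A).
\]
We complete the chain $(G_\lambda)$ by the two terms $G\cap Z$ and $1$, and the chain $(D_\lambda)$ by two trivial terms. The index following $\lambda$ is denoted by $\lambda^+$.

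Taking the coefficient of $t^\lambda$ identifies $D_\lambda/D_{\lambda^+}$ with $\fsl_n$, and identifies $V_\lambda=G_\lambda/G_{\lambda^+}$ with an $\F_p$-subspace of $\pgl_n$. If $\lambda+\kappa\in B$, then $[G_\lambda,G_\kappa]\subseteq D_{\lambda+\kappa}$, and the commutator induces the bracket $V_\lambda\times V_\kappa\to\fsl_n$. Also $[G,G_\lambda]\subseteq D_{\lambda^+}$. So Section~\ref{sec:clifford} applies, and we keep its notation. The central layer $G\cap Z$ contributes nothing to \eqref{eq:codim} or to Lemma~\ref{lem:m}(b).

\begin{lem}\label{lem:layers}
Each $V_\lambda$ contains the image of $\fsl_n$. If $\lambda\in P\N_0^d$, then $V_\lambda=\pgl_n$.
\end{lem}

\begin{proof}
The first assertion holds because $D_\lambda\subseteq G_\lambda$. The second is clear in case (GL). In case (SL), let $x\in\M_n(\F_q)$ and choose $z\in\F_q$ with $(n/Q)z^Q=-\tr x$. Then
\[
\det\bigl((1+zt^{\lambda/Q})(1+t^\lambda x)\bigr)=(1+z^Qt^\lambda)^{n/Q}\det(1+t^\lambda x)\equiv1\pmod{A_{\lambda^+}}.
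\]
After multiplying by an element of $K_{\lambda^+}$ we obtain an element of $G_\lambda$ whose image is $x$.
\end{proof}

\subsection{Commutator pairings on $\pgl_n$}
Let $\Phi$ be the set of the $n(n-1)$ roots of the diagonal torus. For the root $\beta=(i,j)$, let $E_\beta=E_{ij}$ and $H_\beta=E_{ii}-E_{jj}$. Order the weights $\Phi\cup\{0\}$ by a linear functional which separates them.

Let $U$ be an $\F_p$-subspace of $\pgl_n$. For a weight $\beta$, let $U_\beta$ consist of the $\beta$-components of those elements of $U$ which have no component of lower weight. For $\beta\in\Phi$ define
\[
\phi_\beta(U)=1-\frac{\ell(U_\beta)}{f},\qquad
\phi^0_\beta(U)=1-\frac{\ell(\beta(U_0))}{f}.
\]
These numbers lie in $[0,1]$, do not increase when $U$ grows, and equal $1$ for $U=0$. Let $\phi(U)$ and $\phi^0(U)$ be their averages over $\beta\in\Phi$.

\begin{lem}\label{lem:deficiency}
For $\lambda\in B$ and $U\subseteq V_\lambda$ we have
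\[
n(n-1)\phi(U)+\bigl(n-2+\mathbf 1[\lambda\in P\N_0^d]\bigr)\phi^0(U)\leq\frac{\ell(V_\lambda/U)}{f}.
\]
\end{lem}

\begin{proof}
The space $V_\lambda$ is the direct sum of all the root spaces and its diagonal part $V_{\lambda,0}$. Thus $\ell(V_\lambda/U)=fn(n-1)\phi(U)+\ell(V_{\lambda,0}/U_0)$.

Let $\beta_1,\dots,\beta_{n-1}$ be the simple roots attached to an ordering of $\{1,\dots,n\}$, and let $r=n-2+\mathbf 1[\lambda\in P\N_0^d]$. By Lemma~\ref{lem:layers}, the map $(\beta_1,\dots,\beta_r)\colon V_{\lambda,0}\to\F_q^r$ is onto. Indeed, for $r=n-2$ the last diagonal entry can be used to make the trace zero. Hence $f\sum_{i\leq r}\phi^0_{\beta_i}(U)\leq\ell(V_{\lambda,0}/U_0)$. Now average over all orderings.
\end{proof}

We call the $2n(n-1)$ labelled vectors $E_\beta$ and $H_\beta$ \emph{targets}. Each $E_\beta$ has \emph{mass} $1$ and each $H_\beta$ has mass $1/n$, so the total mass is $N$. The \emph{decompositions} of a target are the following pairs of functions:
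\begin{align*}
E_\beta,\ \beta=(i,k):&\qquad(\phi^0_\beta,\phi_\beta),\quad(\phi_\beta,\phi^0_\beta),\quad(\phi_{(i,j)},\phi_{(j,k)})\ \text{ for }j\neq i,k;\\
H_\beta:&\qquad(\phi_\beta,\phi_{-\beta}).
\end{align*}

\begin{lem}\label{lem:rank}
Let $(\phi',\phi'')$ be a decomposition of a target $v$. Let $\xi$ be an additive character of $\fsl_n$ which is non-trivial on $\F_qv$ and trivial on all weight spaces of higher weight than $v$. Then the pairing $\xi([x,y])$ on $U\times U'$ has rank at least $f(1-\phi'(U)-\phi''(U'))$ over $\F_p$.
\end{lem}

\begin{proof}
Restrict to the elements $x\in U$ and $y\in U'$ which occur in the definitions of $\phi'(U)$ and $\phi''(U')$. Modulo higher weights, $[x,y]=\pm x'y'v$, where $x'$ and $y'$ run through $\F_p$-subspaces of $\F_q$ of codimensions $f\phi'(U)$ and $f\phi''(U')$. The pairing $\xi(x'y'v)$ on $\F_q\times\F_q$ has rank $f$, and the result follows.
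\end{proof}

\subsection{Free targets}
Fix a small $\eta>0$, and put
\[
\theta_\mu=\eta\prod_{i=1}^d(\mu_i+1)^{1/2}.
\]

\begin{defn}\label{def:free}
Let $\mu\in B$. A target $v$ is \emph{free at $\mu$} if
\begin{equation}\label{eq:free}
\sum_{\substack{\lambda,\kappa\in B\\ \lambda+\kappa=\mu}}\ \max_{(\phi',\phi'')}\ \max\bigl\{0,\ 1-\phi'(L(\lambda,\kappa^+))-\phi''(L(\kappa,\lambda^+))\bigr\}<\theta_\mu,
\end{equation}
where $(\phi',\phi'')$ runs through the decompositions of $v$. Let $F_\mu$ be the total mass of the targets which are free at $\mu$, and put $r_\mu=\sum_{\lambda+\kappa=\mu}m(\lambda,\kappa)$.
\end{defn}

If $\lambda+\kappa=\mu$, then stage $\mu$ is admissible for $(\lambda,\kappa)$ and $(\lambda,\kappa^+)$, and $[G_\lambda,G_{\kappa^+}]\subseteq D_{\mu^+}$. So $L(\lambda,\kappa^+)$ and $F_\mu$ are determined by $\cF_\mu$, while $r_\mu$ is determined by $\cF_\mu$ and $\psi^\mu$.

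\begin{lem}\label{lem:probability}
We have $\Pr(r_\mu<\theta_\mu/2\mid\cF_\mu)\leq q^{F_\mu-N}$.
\end{lem}

\begin{proof}
Fix $\cF_\mu$ and a possible value $\psi$ of $\psi^\mu$. Call a character $\delta$ of $D_\mu/D_{\mu^+}=\fsl_n$ \emph{small} if $r_\mu<\theta_\mu/2$ when $\psi^\mu=\psi\delta$. By Lemma~\ref{lem:uniform} it suffices to show that at most $q^{F_\mu}$ of the $q^N$ characters are small.

Let $Y\subseteq\fsl_n$ be an $\F_q$-complement to the span of the non-free targets, chosen to be the sum of its weight components. For each system of simple roots, the vectors $H_{\beta_1},\dots,H_{\beta_{n-1}}$ form a basis of the diagonal part of $\fsl_n$. So the diagonal part of $Y$ has dimension at most the number of free targets among them. Averaging over all systems gives $\dim Y\leq F_\mu$.

Suppose that two distinct small characters $\delta,\delta'$ agree on $Y$, and let $\xi=\delta'\delta^{-1}$. Consider the highest weight space on which $\xi$ is non-trivial. As $\xi$ is trivial on $Y$, this space contains a non-free target $v$ such that $\xi$ is non-trivial on $\F_qv$.

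For $\lambda+\kappa=\mu$, Lemma~\ref{lem:m}(c) gives two pairings on $L(\lambda,\kappa^+)\times L(\kappa,\lambda^+)$, one for $\psi\delta$ and one for $\psi\delta'$. Each has rank at most the corresponding value of $m(\lambda,\kappa)$, and their quotient is $\xi([x,y])$. Hence the ranks of $\xi([x,y])$ on these spaces add up to less than $\theta_\mu$. By Lemma~\ref{lem:rank}, the left hand side of \eqref{eq:free} is then less than $\theta_\mu$, so $v$ is free. This contradiction shows that small characters are determined by their restrictions to $Y$.
\end{proof}

\subsection{The number of free targets}
Put
\[
\epsilon=\frac{1}{(N-1)P^{d-1}},\qquad c(s)=1+\epsilon\,\mathbf 1[P\mid s],\qquad\bar c=1+\frac{\epsilon}{P}.
\]
The next lemma does not involve groups, and we postpone its proof to Section~\ref{sec:weights}.

\begin{lem}\label{lem:weights}
There is a function $W\colon\N_0^2\to[0,1]$ such that
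\begin{enumerate}
\item[(a)] $\sum_{s+s'=j}W(s,s')=1$ for all $j\geq0$;
\item[(b)] $W(s,s')\leq C_1(s+s'+1)^{-1/2}$;
\item[(c)] for all $s,s'\geq0$,
\[
\frac1{c(s)}\sum_{y\leq s'}W(s,y)+\frac1{c(s')}\sum_{x\leq s}W(x,s')\leq\frac2{\bar c}.
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:count}
For every outcome of the random construction,
\[
(1-C_2\eta)\sum_{\mu\in B}F_\mu\leq\sigma_0\log_q\dim\rho+C_3.
\]
\end{lem}

\begin{proof}
We average \eqref{eq:free} over the ways of writing $\mu=\lambda+\kappa$. The first coordinate is split according to $W$, the coordinates $2,\dots,d-1$ binomially, and the last coordinate uniformly.

\emph{Step 1: the weights.} A \emph{rule} for a target is a decomposition together with a \emph{mode}, which is one of dense, left and right. The left mode will only use $\lambda\in P\N_0^d$, and the right mode will only use $\kappa\in P\N_0^d$. Put
\[
w_s=\frac{N}{(N-1)c(s)}.
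\]
For each target and each $(s,s')\in\N_0^2$ we define a probability distribution $\pi_{s,s'}$ on rules. For $H_\beta$ it is concentrated on the dense mode. For $E_\beta$ it is given by
\[
\begin{array}{lll}
(\phi^0_\beta,\phi_\beta),&\text{dense}:&(n-2)w_s/(n^2-n),\\[2pt]
(\phi^0_\beta,\phi_\beta),&\text{left}:&\mathbf 1[P\mid s]\,P^{1-d}w_s/(n^2-n),\\[2pt]
(\phi_\beta,\phi^0_\beta),&\text{dense}:&(n-2)w_{s'}/(n^2-n),\\[2pt]
(\phi_\beta,\phi^0_\beta),&\text{right}:&\mathbf 1[P\mid s']\,P^{1-d}w_{s'}/(n^2-n).
\end{array}
\]
These numbers add up to at most $2N/(n(N-1))<1$, as $n\geq3$. The remaining probability is shared equally among the other $n-2$ decompositions, in the dense mode.

Let $b(x,y)=2^{-x-y}\binom{x+y}{x}$. It satisfies $b(x,y)\leq(x+y+1)^{-1/2}$ and $\sum_{y\geq0}b(x,y)=2$. For a rule $\tau$ define $b_\tau(x,y)$ to be
\[
b(x,y),\qquad\mathbf 1[P\mid x]\,b(x/P,\lfloor y/P\rfloor),\qquad\mathbf 1[P\mid y]\,b(\lfloor x/P\rfloor,y/P)
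\]
in the dense, left and right modes, respectively. In each mode $\sum_{x+y=j}b_\tau(x,y)=1$. The sum $\sum_yb_\tau(x,y)$ equals $2P\,\mathbf 1[P\mid x]$ in the left mode and $2$ in the other two. For $\bar\lambda,\bar\kappa\in\N_0^{d-1}$ put
\[
\omega_\tau(\bar\lambda,\bar\kappa)=W(\lambda_1,\kappa_1)\,\pi_{\lambda_1,\kappa_1}(\tau)\prod_{i=2}^{d-1}b_\tau(\lambda_i,\kappa_i).
\]
Fix $\bar\mu\in\{0,\dots,M-1\}^{d-1}$ and a target $v$. Let $\Omega_\tau$ be the sum of $\omega_\tau(\bar\lambda,\bar\kappa)$ over $\bar\lambda+\bar\kappa=\bar\mu$. By Lemma~\ref{lem:weights}(a) and (b),
\begin{equation}\label{eq:omega}
\sum_\tau\Omega_\tau=1,\qquad\omega_\tau(\bar\lambda,\bar\kappa)\leq C_4\prod_{i<d}(\mu_i+1)^{-1/2}.
\end{equation}

\emph{Step 2: one line.} For $\lambda\in B$ and $0\leq s<M$, let $L^*(\lambda,s)=L(\lambda,\kappa)$, where $\kappa$ is the least element of $B$ with $\kappa_1\geq s$. Put $L^*(0,s)=0$. Then $L^*(\lambda,\kappa_1)\subseteq L(\lambda,\kappa^+)$ for all $\lambda,\kappa\in B$, and by \eqref{eq:codim}
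\begin{equation}\label{eq:star}
\ell\bigl(V_\lambda/L^*(\lambda,s)\bigr)=\sum_{\kappa\in B,\ \kappa_1\geq s}m(\lambda,\kappa).
\end{equation}
For a rule $\tau$ for $v$ with decomposition $(\phi',\phi'')$, define
\begin{align*}
X'_\tau&=\sum_{\bar\lambda+\bar\kappa=\bar\mu}\omega_\tau(\bar\lambda,\bar\kappa)\sum_{i=0}^{M-1}g'(i)\,\phi'\bigl(L^*((\bar\lambda,i),\kappa_1)\bigr),\\
X''_\tau&=\sum_{\bar\lambda+\bar\kappa=\bar\mu}\omega_\tau(\bar\lambda,\bar\kappa)\sum_{i=0}^{M-1}g''(i)\,\phi''\bigl(L^*((\bar\kappa,i),\lambda_1)\bigr).
\end{align*}
Here $g'(i)=P\,\mathbf 1[P\mid i]$ in the left mode, $g''(i)=P\,\mathbf 1[P\mid i]$ in the right mode, and $g'$, $g''$ equal $1$ otherwise. Let $a$ be the number of $u$ such that $(\bar\mu,u)\in B$ and $v$ is free at $(\bar\mu,u)$. We claim that
\begin{equation}\label{eq:line}
(\Omega_\tau-C_4P\eta)\,a\leq X'_\tau+X''_\tau.
\end{equation}
We may assume that $a$ and the factor in front of it are positive.

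Suppose that $v$ is free at $\mu=(\bar\mu,u)$. For $\lambda=(\bar\lambda,i)$ and $\kappa=(\bar\kappa,u-i)$ with sum $\mu$, consider
\begin{equation}\label{eq:term}
1-\phi'(L^*(\lambda,\kappa_1))-\phi''(L^*(\kappa,\lambda_1)).
\end{equation}
This is at most the corresponding term of \eqref{eq:free} if $\lambda,\kappa\neq0$, and it is at most $0$ otherwise. Multiply \eqref{eq:term} by $\omega_\tau(\bar\lambda,\bar\kappa)$, and sum over $\bar\lambda+\bar\kappa=\bar\mu$ and over $i$ in any subset of $\{0,\dots,u\}$. By \eqref{eq:free} and \eqref{eq:omega}, the result is at most $C_4\eta(u+1)$.

In the dense mode, take the largest such $u$ and all $i$. This gives $(\Omega_\tau-C_4\eta)(u+1)\leq X'_\tau+X''_\tau$, and $a\leq u+1$.

In the left mode, treat each residue class modulo $P$ separately. Take the largest such $u$ in the class, if there is one, and let $i$ run through the multiples of $P$ up to $u$. Their number $a'=\lfloor u/P\rfloor+1$ is at least the contribution of the class to $a$, and $u+1\leq Pa'$. So $(\Omega_\tau-C_4P\eta)a'$ is at most $X'_\tau/P$ plus the part of $X''_\tau$ whose inner index lies in the class of $u$. Summing over the classes gives \eqref{eq:line}. The right mode is symmetric.

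Summing \eqref{eq:line} over the rules, we obtain
\begin{equation}\label{eq:line2}
(1-C_2\eta)\,a\leq\sum_\tau(X'_\tau+X''_\tau).
\end{equation}

\emph{Step 3: summation.} Multiply \eqref{eq:line2} by the mass of $v$, and sum over $v$ and $\bar\mu$. The left hand side becomes $(1-C_2\eta)\sum_\mu F_\mu$. Let $\Sigma'$ and $\Sigma''$ be the contributions of the $X'_\tau$ and the $X''_\tau$ to the right hand side.

Fix $(s,s')$, and weight each rule by $\pi_{s,s'}$ times the mass of its target. The rules whose first function is some $\phi^0_\beta$ have total weight $(n-2)w_s$ in the dense mode and $\mathbf 1[P\mid s]P^{1-d}w_s$ in the left mode. All the other rules are dense or right, their first function is some $\phi_\beta$, and their total weight is
\[
N-(n-2)w_s-\mathbf 1[P\mid s]P^{1-d}w_s=n(n-1)w_s,
\]
because $N=(N-1)c(s)w_s$. In each of the three groups the weight is evenly distributed over $\beta\in\Phi$, by symmetry under permutations of $\{1,\dots,n\}$.

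Now fix $\lambda$ and $\kappa_1=y$, and sum over $\kappa_2,\dots,\kappa_{d-1}$. Together with $g'(\lambda_d)$, this produces a factor of at most $2^{d-2}$ in the dense and right modes. In the left mode the factor is at most $2^{d-2}P^{d-1}$, and it vanishes unless $P$ divides $\lambda_2,\dots,\lambda_d$. Therefore
\[
\Sigma'\leq2^{d-2}\sum_{\lambda\in B\cup\{0\}}\ \sum_{y<M}W(\lambda_1,y)\,w_{\lambda_1}\,\Delta(\lambda,y),
\]
where $\Delta(\lambda,y)$ is the left hand side of the inequality in Lemma~\ref{lem:deficiency} for $U=L^*(\lambda,y)$. We have $\Delta(0,y)=N$, and $\sum_yW(0,y)\leq4$ by Lemma~\ref{lem:weights}(c). So $\lambda=0$ contributes at most a constant $C_5$. For the other $\lambda$, Lemma~\ref{lem:deficiency} and \eqref{eq:star} give
\[
\Sigma'\leq C_5+\frac{2^{d-2}N}{(N-1)f}\sum_{\lambda,\kappa\in B}\frac{m(\lambda,\kappa)}{c(\lambda_1)}\sum_{y\leq\kappa_1}W(\lambda_1,y).
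\]
In the same way,
\[
\Sigma''\leq C_5+\frac{2^{d-2}N}{(N-1)f}\sum_{\lambda,\kappa\in B}\frac{m(\kappa,\lambda)}{c(\kappa_1)}\sum_{x\leq\lambda_1}W(x,\kappa_1).
\]
By Lemma~\ref{lem:m}(a), (b) and Lemma~\ref{lem:weights}(c),
\[
\Sigma'+\Sigma''\leq2C_5+\frac{2^{d-2}N}{(N-1)f}\cdot\frac2{\bar c}\cdot2\log_p\dim\rho.
\]
Since $(N-1)\bar c=N-1+P^{-d}$, the last term is $\sigma_0\log_q\dim\rho$.
\end{proof}

We can now prove the main estimate.

\begin{thm}\label{thm:main}
Let $\bar G=\GL_n(A)$ in case {\upshape(GL)} and $\bar G=\SL_n(A)$ in case {\upshape(SL)}. For every $\sigma>\sigma_0$ there is a constant $C$, independent of $M$, such that
\[
\sum_{\tau\in\Irr(\bar G)}(\dim\tau)^{2-\sigma}\leq C\,[\bar G:\SL_n(A)].
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:probability},
\[
\E\bigl(p^{-\eta r_\mu}q^{N-F_\mu}\bigm|\cF_\mu\bigr)\leq1+q^Np^{-\eta\theta_\mu/2}.
\]
The numbers $r_{\mu'}$ and $F_{\mu'}$ with $\mu'>\mu$ are determined by $\cF_\mu$. Conditioning successively, we get
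\[
\E\prod_{\mu\in B}p^{-\eta r_\mu}q^{N-F_\mu}\leq\prod_{\mu\in\N_0^d}\bigl(1+q^Np^{-\eta\theta_\mu/2}\bigr).
\]
The product on the right does not involve $M$, and it converges because $\theta_\mu\geq\eta(1+\max_i\mu_i)^{1/2}$.

We have $\sum_\mu r_\mu\leq2\log_p\dim\rho$ by Lemma~\ref{lem:m}(b). Choose $\eta$ so small that $C_2\eta<1$ and $2\eta+\sigma_0/(1-C_2\eta)\leq\sigma$. Then Lemma~\ref{lem:count} yields
\[
\E(\dim\rho)^{-\sigma}\leq C'q^{-N|B|}=C'\,\frac{|\SL_n(\F_q)|}{|\SL_n(A)|},
\]
with $C'$ independent of $M$. By Lemma~\ref{lem:plancherel}, the left hand side is the Plancherel average for $G$.

The regular representation of $\bar G$ restricts to a multiple of the regular representation of $G$, and the constituents of $\tau|_G$ have dimension at most $\dim\tau$. So the Plancherel average for $\bar G$, which is $|\bar G|^{-1}\sum_\tau(\dim\tau)^{2-\sigma}$, is at most that for $G$.
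\end{proof}

\section{The abscissae of convergence}\label{sec:abscissae}

As $n\geq3$ and $R$ is local, $\SL_n(R)$ is perfect, so the one-dimensional representations of $\GL_n(R)$ are the $\chi\circ\det$ with $\chi\in\Irr(R^\times)$. For $\rho\in\Irr(\GL_n(R))$, let $[\rho]$ be its twist isoclass and put
\[
\Gamma_\rho=\{\chi\in\Irr(R^\times)\mid\rho\otimes(\chi\circ\det)\cong\rho\}.
\]
If $\rho$ and $\rho\otimes(\chi\circ\det)$ both factor through $\GL_n(A)$, for a finite quotient $A$ of $R$, then $\chi$ factors through $A^\times$.

For each twist isoclass $[\rho]$, choose an irreducible constituent $\rho^\circ$ of its restriction to $\SL_n(R)$. By Frobenius reciprocity, the inner product of the restrictions of $\rho$ and $\rho'$ is the number of $\chi$ with $\rho\otimes(\chi\circ\det)\cong\rho'$. So the map $[\rho]\mapsto\rho^\circ$ is injective. By Clifford's theorem, the restriction of $\rho$ consists of $u$ conjugates of $\rho^\circ$, each with the same multiplicity $u'$, and then $|\Gamma_\rho|=uu'^2$. Hence
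\begin{equation}\label{eq:restrict}
(\dim\rho^\circ)^2\leq\frac{(\dim\rho)^2}{|\Gamma_\rho|}.
\end{equation}

\begin{lem}\label{lem:weighted}
For $R$ of any characteristic, the series $\sum_{[\rho]}|\Gamma_\rho|^{-1}(\dim\rho)^{-s}$ converges for $s>2^d-2$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:main} in case (GL), where $\sigma_0=2^d$ and the index is $|A^\times|$. A twist isoclass which meets $\Irr(\GL_n(A))$ does so in exactly $|A^\times|/|\Gamma_\rho|$ representations. Divide by $|A^\times|$ and let $M\to\infty$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $R=\F_q[[t_1,\dots,t_d]]$ and let $\fa$ be an open proper ideal. Put $\fb=\{x\in R\mid x^Q\in\fa\}$, and let $l$, $l'$ and $g$ be the lengths of $R/\fa$, $R/\fa^2$ and $\fb/\fa$. Up to positive factors depending only on $n$ and $q$, the following hold.
\begin{enumerate}
\item[(a)] $\SL_n(R/\fa^2)$ has at least $q^{Nl'-2(Nl-g)}$ irreducible representations, all of dimension at most $q^{Nl-g}$.
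\item[(b)] $\GL_n(R/\fa^2)$ has at least $q^{Nl'-2Nl+g}$ twist isoclasses, all of dimension at most $q^{Nl}$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\asymp$ for equality up to such factors. Let $A=R/\fa^2$, and let $H$ be the subgroup of $\GL_n(A)$ generated by the scalars $1+\fm/\fa^2$ and by $1+\M_n(\fa/\fa^2)$. It is abelian and normal, and its index is $X\asymp q^{Nl}$. So all irreducible representations of $\GL_n(A)$ have dimension at most $X$.

The index of $\det H$ in $1+\fm/\fa^2$ is the order of the cokernel of the $n$-th power map on $1+\fm/\fa$. This equals the order of the kernel, which is $1+\fb/\fa$. Thus $[A^\times:\det H]\asymp q^g$.

It follows that the abelian group $H\cap\SL_n(A)$ has index $\asymp q^{Nl-g}$ in $\SL_n(A)$. This bounds the dimensions in (a). Their squares add up to $|\SL_n(A)|\asymp q^{Nl'}$, which gives the count.

The members of a single twist isoclass of $\GL_n(A)$ contain at most $X\,|\det H|$ characters of $H$ between them, and every character of $H$ occurs in some representation. So the number of twist isoclasses is at least
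\[
\frac{|H|}{X\,|\det H|}=\frac{|\SL_n(A)|\,[A^\times:\det H]}{X^2}\asymp q^{Nl'-2Nl+g}.\qedhere
\]
\end{proof}

For $\fa=\fm^k$ we have $\fb=\fm^{\lceil k/Q\rceil}$ and $l=\binom{k+d-1}{d}$. Hence
\begin{equation}\label{eq:limits}
l'/l\to2^d\quad\text{and}\quad g/l\to\gamma\qquad\text{as }k\to\infty.
\end{equation}

\begin{thm}\label{thm:SL}
Let $R=\F_q[[t_1,\dots,t_d]]$, with $d\geq2$, and let $n\geq3$. Then
\[
\alpha(\SL_n(R))=\frac{2^dN}{N-\gamma}-2=\frac{2^d(n^2-1)}{n^2-2+Q^{-d}}-2.
\]
\end{thm}

\begin{proof}
Every continuous irreducible representation factors through $\SL_n(A)$ for $M$ large enough. Theorem~\ref{thm:main} in case (SL) therefore shows that the zeta function converges for $s>2^dN/(N-\gamma)-2$. By Lemma~\ref{lem:lower}(a) and \eqref{eq:limits}, the abscissa is at least
\[
\lim_{k\to\infty}\frac{Nl'-2(Nl-g)}{Nl-g}=\frac{2^dN}{N-\gamma}-2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:twist}
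Under the same hypotheses,
\[
2^d-2+\frac\gamma N\leq\tilde\alpha(\GL_n(R))\leq2^d-2+\frac{2\gamma}N.
\]
In particular, $\tilde\alpha(\GL_n(R))=\alpha(\SL_n(R))$ if $p\nmid n$, and $\tilde\alpha(\GL_n(R))<\alpha(\SL_n(R))$ if $p\mid n$.
\end{thm}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:lower}(b) and \eqref{eq:limits}. For the upper bound we count the twist isoclasses of dimension at most $X$, as $X\to\infty$. Put $X_0=X^{(N-\gamma)/N}$.

By Theorem~\ref{thm:SL}, the number of classes with $\dim\rho^\circ\leq X_0$ is at most
\[
X_0^{2^dN/(N-\gamma)-2+o(1)}=X^{2^d+o(1)}X_0^{-2}.
\]
By Lemma~\ref{lem:weighted}, the sum of $(\dim\rho)^2/|\Gamma_\rho|$ over all classes of dimension at most $X$ is at most $X^{2^d+o(1)}$. By \eqref{eq:restrict}, each class with $\dim\rho^\circ>X_0$ contributes more than $X_0^2$ to this sum. So the number of these classes obeys the same bound. The total is at most $X^{2^d-2+2\gamma/N+o(1)}$.

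Finally, $\gamma=0$ if $p\nmid n$. If $p\mid n$, then $\gamma>0$ and $2\gamma/N<2^d\gamma/(N-\gamma)$.
\end{proof}

\begin{thm}\label{thm:zero}
Let $n\geq3$, $d\geq2$ and $p\mid n$. There is an $e_0$, depending only on $n$ and $d$, with the following property. If $\cO$ is the ring of integers of a finite extension of $\mathbb Q_p$ with ramification index $e\geq e_0$, and $R=\cO[[t_2,\dots,t_d]]$, then
\[
\tilde\alpha(\GL_n(R))<\alpha(\SL_n(R)).
\]
\end{thm}

\begin{proof}
Write $\tilde\alpha=\tilde\alpha(\GL_n(R))$. It is finite by Lemma~\ref{lem:weighted}, since $|\Gamma_\rho|\leq(\dim\rho)^2$.

Let $l_k=\binom{k+d-1}{d}$. Choose $k$ with $l_{2k}/l_k>2^d-1/(2N)$, and put $e_0=2k$. For a multiple $j$ of $Q$, consider the ideal $\fa=(t_1,t_2^j,\dots,t_d^j)^k$ of $\F_q[[t_1,\dots,t_d]]$. Since $R/pR\cong\F_q[[t_1,\dots,t_d]]/(t_1^e)$ and $t_1^e\in\fa^2$, the quotient by $\fa^2$ is also a quotient of $R$.

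In Lemma~\ref{lem:lower} we now have $l=j^{d-1}l_k$ and $l'=j^{d-1}l_{2k}$. Moreover, $l-g$ is the number of monomials outside $\fa$ which are $Q$-th powers, and this is at most $l/Q^{d-1}\leq l/2$. Letting $j\to\infty$ in Lemma~\ref{lem:lower}(b), we obtain
\[
\tilde\alpha\geq\frac{l_{2k}}{l_k}-2+\frac1{2N}>2^d-2.
\]

Choose $0<\delta<\min(1,\tilde\alpha-2^d+2)$. By Lemma~\ref{lem:weighted}, the part of the twist zeta function coming from classes with $|\Gamma_\rho|\leq(\dim\rho)^\delta$ has abscissa less than $\tilde\alpha$. So the remaining part has abscissa $\tilde\alpha$. For the remaining classes, \eqref{eq:restrict} gives $\dim\rho^\circ\leq(\dim\rho)^{1-\delta/2}$. Hence $\alpha(\SL_n(R))\geq\tilde\alpha/(1-\delta/2)>\tilde\alpha$.
\end{proof}

\begin{rem}
We do not know the exact value of $\tilde\alpha(\GL_n(R))$ in Theorem~\ref{thm:twist} when $p\mid n$.
\end{rem}

\section{Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

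For $P=1$ one can take $W(s,s')=2^{-s-s'}\binom{s+s'}{s}$. Property (c) is then the identity behind the classical problem of points: a fair walk with steps $(1,0)$ and $(0,1)$ leaves a rectangle either on the right or at the top. For general $P$ we bias this walk and let it take occasional double steps.

Put $S(x)=\sum_{0\leq i<x}c(i)=x+\epsilon\lceil x/P\rceil$. Since $N\geq8$ and $d\geq2$, we have $\epsilon\leq1/(7P)$. Therefore
\begin{equation}\label{eq:S}
0\leq S(x)-\bar cx\leq\epsilon(1-1/P)\leq1/14.
\end{equation}

\medskip
\emph{i) The walk.} Let $z_0,z_1,\dots\in[0,1/2]$ be parameters, to be chosen in part iii). The walk starts at $(0,0)$. At the point $(x,y)$, write $z=z_{x+y}$ and
\[
a=\frac{c(y)}{c(x)+c(y)},\qquad a'=1-a,\qquad h=2c(x)a=2c(y)a'.
\]
The walk moves horizontally with probability $a$ and vertically with probability $a'$. More precisely, it moves by $(2,0)$ with probability $z/(2c(x+1))$, by $(0,2)$ with probability $z/(2c(y+1))$, and otherwise by $(1,0)$ or $(0,1)$. As $a,a'\geq7/15$, each of the two unit moves has probability at least $1/5$.

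Whatever its outcome, a move from $(x,y)$ \emph{deposits} the amount $h-z>0$ at $(x,y)$, and the amount $z$ at each of $(x+1,y)$ and $(x,y+1)$. Let $\bar c\,W(s,s')$ be the expected total amount deposited at $(s,s')$.

\medskip
\emph{ii) Property {\upshape(c)}.} A move from $(x,y)$ deposits $h$ at points with first coordinate $x$, and $z$ at points with first coordinate $x+1$. So for every $s$,
\begin{equation}\label{eq:deposit}
\begin{split}
&\text{the amount it deposits at points with first coordinate $s$}\\
&\qquad=2c(s)\Pr(\text{the move takes the first coordinate from $\leq s$ to $>s$}).
\end{split}
\end{equation}
All its deposits have second coordinate at least $y$. Hence $\bar c\sum_{y\leq s'}W(s,y)$ is at most $2c(s)$ times the probability that the walk leaves the rectangle $[0,s]\times[0,s']$ by a horizontal move. Likewise, $\bar c\sum_{x\leq s}W(x,s')$ is at most $2c(s')$ times the probability that it leaves by a vertical move. The two probabilities add up to $1$, which proves (c).

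\medskip
\emph{iii) Property {\upshape(a)}.} By \eqref{eq:deposit} and its analogue for the second coordinate, the total deposit of a move equals the expected increase of $S(x)+S(y)$ during that move.

We call the set $x+y=j$ the $j$-th diagonal. Suppose that $z_0,\dots,z_{j-1}$ have been chosen so that each earlier diagonal receives the expected amount $\bar c$. First take $z_j=0$. After all the moves which start on diagonals $0,\dots,j$, the walk is on diagonal $j+1$, and all deposits so far lie on diagonals $0,\dots,j$. By \eqref{eq:S}, their expected total lies between $\bar c(j+1)$ and $\bar c(j+1)+1/7$. So diagonal $j$ receives between $\bar c$ and $\bar c+1/7$.

Increasing $z_j$ does not affect the earlier diagonals. It lowers the amount on diagonal $j$ by $z_j$ times the probability that the walk stops on this diagonal. That probability is at least $1/2$, since a double step has probability at most $1/2$. So for some $z_j\in[0,2/7]$ the amount is exactly $\bar c$. This defines the parameters inductively and proves (a).

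\medskip
\emph{iv) Property {\upshape(b)}.} A point receives deposits only from moves starting at three points, and each deposit is less than $2$. So it suffices to show that the walk stops at any given point of diagonal $j$ with probability $O((j+1)^{-1/2})$.

Group the moves into consecutive blocks of $P$ moves. The distribution of a block depends only on the diagonal of its starting point and on the coordinates of that point modulo $P$. The block consisting of $P$ horizontal unit moves has probability at least $5^{-P}$, and so does the block consisting of $P$ vertical unit moves. We may therefore generate the walk as follows. Each block is independently declared \emph{special} with probability $2\cdot5^{-P}$. For a special block, a fair coin chooses between the two blocks just described. Any other block is drawn from the remaining distribution.

The two outcomes of a coin lead to the same diagonal and the same residues modulo $P$, so the coins are independent of all the other choices. The first $\lfloor j/(2P)\rfloor$ blocks end on or before diagonal $j$. Let $k$ be the number of special blocks among them, and condition on everything except their coins. If the walk stops on diagonal $j$, its first coordinate there is a constant plus $P$ times the number of heads in $k$ fair tosses. So it takes any given value with probability at most $(k+1)^{-1/2}$.

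Finally, $k$ is binomial with $\lfloor j/(2P)\rfloor$ trials and a fixed positive success probability. Hence
\[
\E(k+1)^{-1/2}\leq\bigl(\E(k+1)^{-1}\bigr)^{1/2}=O((j+1)^{-1/2}),
\]
with a constant depending only on $P$. This proves (b). \qed

\end{document}
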